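\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\MLi}{\mathsf{ML}^{\mathrm{int}}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\JN}{\J\N}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\wrec}{\mathsf{wrec}}
\newcommand{\wsup}{\mathsf{sup}}
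\newcommand{\refl}{\mathsf{refl}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ke}{\mathrm{ke}}
\newcommand{\cast}{\mathrm{cast}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\snat}{\mathsf{nat}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\spi}{\mathsf{pi}}
\newcommand{\ssg}{\mathsf{sg}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sbr}{\mathsf{br}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\fork}{\mathsf{fork}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\flt}{\mathrm{flat}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\itp}[1]{[\![#1]\!]}
\newcommand{\R}[1]{\mathrel{\mathrm{R}_{#1}}}
\newcommand{\Sr}[1]{\mathrel{\mathrm{S}_{#1}}}

\title{A Gentzen-style monadic translation of Martin-L\"of type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

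\begin{document}
\maketitle

\begin{abstract}
We extend Xu's Gentzen-style translation and its fundamental theorem of logical relation from System~$\T$ to extensional Martin-L\"of type theory with W-types, cumulative universes, and unrestricted dependent and large elimination. The notion of a nucleus and the two hypotheses on it are unchanged, and the translated terms belong to intensional type theory without axioms. It follows, for instance, that every definable functional of finite type has a definable majorant. We also prove an existential form of the theorem for intuitionistic higher-order arithmetic, and show that the theorem fails once Markov's principle is added.
\end{abstract}

\section{Introduction}

Xu~\cite{xu20} translates G\"odel's System~$\T$ into itself, replacing $\N$ by the carrier of a monad-like structure called a nucleus. His fundamental theorem says that every term is logically related to its translation, provided that the two operations of the nucleus respect the relation. Different nuclei then yield majorants, moduli of continuity and bar recursors. A recent sequel~\cite{xu26} extends the theorem to sums and finite lists, using a more general kind of nucleus.

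Dependent types present a known obstacle. Effectful translations interact badly with dependent elimination~\cite{vakar}, and P\'edrot and Tabareau~\cite{fire} show that a consistent type theory cannot combine substitution, dependent elimination and observable effects. Accordingly, Baillon, Mahboubi and P\'edrot~\cite{pythia} carry Escard\'o's dialogue translation~\cite{escardo} over to a theory in which dependent elimination is restricted. Forcing and sheaf methods treat continuity on the Cantor space without this restriction~\cite{cantor,cj}, but they are tailored to that property.

We prove the fundamental theorem for full Martin-L\"of type theory, for every nucleus and under exactly Xu's hypotheses (Theorem~\ref{thm:main}). The source theory has equality reflection, W-types and infinitely many universes. Quotients and an impredicative type of classical propositions may be added (Section~\ref{sec:ext}). The translation is compositional and agrees with Xu's on terms of~$\T$.

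The idea is to translate a term into a value tagged with a description of its type, which we call a shape, and to insert casts between shapes. Like Xu's translation, ours need not preserve judgmental equality. It is therefore not a model of an effectful type theory, and the result of~\cite{fire} does not apply to it. Several ingredients are borrowed. Casts by recursion on types come from observational and gradual type theory~\cite{ott,gcic}. Adding a free constructor for the effect to an inductive type follows~\cite{pythia,weaning}. Representing a type by a projection on a universal domain goes back to Scott~\cite{scott}, and the last step of the proof is an instance of Reynolds' abstraction argument~\cite{reynolds}.

We then ask how much further the theorem can go. For intuitionistic higher-order arithmetic, which is impredicative and has unique choice, a sheaf argument shows that a related functional provably exists (Theorem~\ref{thm:hol}). For type theory with Markov's principle there may be no related functional at all (Proposition~\ref{prop:mp}).

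\subsection{The translation of System T}
\label{sec:T}

\emph{Finite types} are generated from $\N$ by $\to$. A \emph{nucleus} $\J$ consists of a type $\JN$ and terms
\[
\eta:\N\to\JN,\qquad \kappa:(\N\to\JN)\to\JN\to\JN,
\]
subject to no equations. We use $l,m$ for natural numbers and $n$ for elements of $\JN$. The \emph{identity nucleus} $\I$ has carrier $\N$, with $\eta m=m$ and $\kappa(g,m)=gm$.

The type $\rho^\J$ results from the finite type $\rho$ by replacing $\N$ with $\JN$. Xu's translation commutes with variables, abstraction and application, and sets
\[
0^\J\eqdef\eta0,\qquad \suc^\J\eqdef\kappa(\eta\circ\suc),\qquad
\rec_\sigma^\J(z,s)\eqdef\ke_\sigma(\rec(z,s\circ\eta)),
\]
where $\ke_\sigma:(\N\to\sigma^\J)\to\JN\to\sigma^\J$ is the pointwise extension of $\kappa$. A relation ${\R\N}\subseteq\N\times\JN$ extends to ${\R\rho}\subseteq\rho\times\rho^\J$ by calling two functions related when they send related arguments to related values. Xu's theorem~\cite{xu20} states that $t\R\rho t^\J$ for all closed $t:\rho$ of $\T$, provided that
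\begin{equation}
\label{eq:LR}\tag{$\dagger$}
\forall m\,(m\R\N\eta m)\qquad\text{and}\qquad
\forall f,g\,\bigl(\forall m\,(fm\R\N gm)\to f\R{\N\to\N}\kappa g\bigr).
\end{equation}

\subsection{Martin-L\"of type theory}
\label{sec:ML}

Our source theory $\ML$ is extensional type theory~\cite{ml} with cumulative universes $\U_0,\U_1,\dots$. Besides the rules for contexts and variables, it has the typing rules below. We omit the context. Except in the last rule, each mention of $A$ or $B$ carries the premise $A:\U_i$ or $x:A\vdash B:\U_i$. We let $Q$ range over $\Pi,\Sigma,\W$, and abbreviate $\W x{:}A.B$ to $W$.
\begin{gather*}
\N:\U_0\qquad \U_i:\U_{i+1}\qquad \frac{A:\U_i}{A:\U_{i+1}}\qquad Qx{:}A.B:\U_i\qquad
\frac{t,u:A}{\Eq(A,t,u):\U_i}\\[1ex]
\frac{x:A\vdash t:B}{\lambda x{:}A.t:\Pi x{:}A.B}\qquad
\frac{t:\Pi x{:}A.B\quad u:A}{tu:B[u/x]}\qquad
\frac{t:A\quad u:B[t/x]}{\langle t,u\rangle:\Sigma x{:}A.B}\\[1ex]
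\frac{t:\Sigma x{:}A.B}{\pr_1t:A}\qquad
\frac{t:\Sigma x{:}A.B}{\pr_2t:B[\pr_1t/x]}\qquad
0:\N\qquad \frac{t:\N}{\suc\,t:\N}\qquad
\frac{t:A\quad u:B[t/x]\to W}{\wsup(t,u):W}\\[1ex]
\frac{P:\N\to\U_j\quad z:P0\quad s:\Pi m{:}\N.\,Pm\to P(\suc\,m)\quad t:\N}{\rec(P,z,s,t):Pt}\\[1ex]
\frac{P:W\to\U_j\quad s:\Pi x{:}A.\,\Pi h{:}B\to W.\,(\Pi y{:}B.P(hy))\to P(\wsup(x,h))\quad t:W}{\wrec(P,s,t):Pt}\\[1ex]
\frac{t\equiv u:A}{\refl:\Eq(A,t,u)}\qquad\frac{t:A\quad A\equiv B:\U_i}{t:B}
\end{gather*}
Judgmental equality $\equiv$ is generated by the usual congruence, computation and $\eta$-rules, together with equality reflection. We write $\neg A$ for $A\to\Eq(\N,0,1)$. Sums, inductive families and nested strictly positive inductive and coinductive types are definable in $\ML$~\cite{containers,gh}.

Our target theory $\MLi$ is intensional type theory with $\Pi$, $\Sigma$, $\N$, cumulative universes and inductive families, and no axioms. By the encodings just cited we regard it as a part of $\ML$. From now on a nucleus consists of terms of $\MLi$, with $\JN:\U_0$.

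As in~\cite{xu26}, logical relations will hold between denotations. We use the set-theoretic model in which universes are inductively generated sets of codes~\cite{aczel,dybjer}. Fix Grothendieck universes $V_0\in V_1\in\cdots$ with $\N\in V_0$. The set $C_i\subseteq V_i$ of \emph{codes} $c$, each with a decoding $|c|\in V_i$, is generated by:
\begin{itemize}
\item $\dot\N$, which decodes to $\N$, and $\dot\U_j$ for $j<i$, which decodes to $C_j$;
\item $\flt(M)$ for any set $M\in V_i$, which decodes to $M$;
\item $\dot Q(a,b)$ for $a\in C_i$ and $b:|a|\to C_i$, which decodes to the dependent product, the dependent sum or the set of well-founded trees of the family $(|bx|)_{x\in|a|}$.
\end{itemize}
Type formers denote the corresponding codes. The type $\Eq(A,t,u)$ denotes $\flt(\{*\})$ if $t$ and $u$ have the same value, and $\flt(\emptyset)$ otherwise. The other terms have their usual meaning. We use three standard facts. If $\Gamma\vdash t:A$ and $\gamma$ is an assignment for $\Gamma$, then $\itp A_\gamma$ is a code and $\itp t_\gamma\in|\itp A_\gamma|$. Denotation commutes with substitution. Judgmentally equal terms have equal denotations.

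Finite types denote the full type structure over $\N$. A type is \emph{true} if its decoding is inhabited. We drop the brackets $\itp{-}$ around closed terms and around terms of the target theory. In particular, equations between target terms are always meant in the model.

\section{A monadic translation of type theory}

Consider the family given by $P0=\N$ and $P(m+1)=\N\to Pm$. An element $n:\JN$ need not determine a number: in the application to majorizability it is only an upper bound for one. So the translation of an element of $Pn$ will store a value for each of $P0,P1,\dots$, together with $n$. When a value of a definite type is needed, we cast all the stored values to that type and combine them with $\kappa$.

\subsection{Shapes and casts}
\label{sec:shapes}

\begin{definition}[shapes]
The type $\Sh_i:\U_{i+1}$ of \emph{shapes} and the map $\El:\Sh_i\to\U_i$ are generated as follows, where $j<i$, $X:\Sh_i$, $Y:\El\,X\to\Sh_i$, $Z:\N\to\Sh_i$ and $n:\JN$.
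\[
\begin{aligned}
\El\,\snat&\eqdef\JN &\qquad \El\,\spi(X,Y)&\eqdef\Pi\xi{:}\El\,X.\,\El(Y\xi)\\
\El\,\su_j&\eqdef\Sh_j & \El\,\ssg(X,Y)&\eqdef\El\,X\times\Pi\xi{:}\El\,X.\,\El(Y\xi)\\
\El\,\sbr(n,Z)&\eqdef\Pi m{:}\N.\,\El(Zm) & \El\,\sw(X,Y)&\eqdef\mathit{Tree}.
\end{aligned}
\]
Here $\mathit{Tree}$ is the inductive type with constructors $\leaf$, $\node(\xi,f)$ for $\xi:\El\,X$ and $f:\El(Y\xi)\to\mathit{Tree}$, and $\fork(n,g)$ for $n:\JN$ and $g:\N\to\mathit{Tree}$.
\end{definition}

Induction--recursion is not needed for this. The six clauses define an inductive family $\mathsf{Is}_i:\U_i\to\U_{i+1}$, and we take $\Sh_i\eqdef\Sigma A{:}\U_i.\,\mathsf{Is}_i\,A$ and $\El\eqdef\pr_1$. Recursion on $\mathsf{Is}_i$ gives inclusions $\Sh_i\to\Sh_{i+1}$ that preserve $\El$ and commute with the constructors. We leave them implicit. Fix a level $k$, larger than all universe indices in the derivation to be translated. All shapes below are regarded as elements of $\Sh_k$.

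Each shape has a default element $\bot_X:\El\,X$ and an operation $\ke_X:(\N\to\El\,X)\to\JN\to\El\,X$. We put
\[
\begin{aligned}
\bot_\snat&\eqdef\eta0 &\quad \bot_{\su_j}&\eqdef\snat &\quad \bot_{\sw(X,Y)}&\eqdef\leaf\\
\ke_\snat(g,n)&\eqdef\kappa(g,n) & \ke_{\su_j}(g,n)&\eqdef\sbr(n,g) & \ke_{\sw(X,Y)}(g,n)&\eqdef\fork(n,g).
\end{aligned}
\]
The elements of the other three shapes form products, and there both operations are defined componentwise. For instance, $\ke_{\spi(X,Y)}(g,n)\eqdef\lambda\xi.\,\ke_{Y\xi}(\lambda m.\,g\,m\,\xi,\,n)$.

\begin{definition}[casts]
\label{def:cast}
The map $\cast_{X,X'}:\El\,X\to\El\,X'$ is given by the first of the following clauses that applies.
\begin{enumerate}
\item $\cast_{\sbr(n,Z),X'}(v)\eqdef\ke_{X'}(\lambda m.\,\cast_{Zm,X'}(vm),\,n)$.
\item $\cast_{X,\sbr(n,Z)}(\xi)\eqdef\lambda m.\,\cast_{X,Zm}(\xi)$.
\item $\cast_{\snat,\snat}$ and $\cast_{\su_j,\su_j}$ are identities.
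\item $\cast_{\spi(X,Y),\spi(X',Y')}(f)\eqdef\lambda\xi'.\,\cast_{Y\xi,Y'\xi'}(f\xi)$, where $\xi=\cast_{X',X}(\xi')$.
\item $\cast_{\ssg(X,Y),\ssg(X',Y')}(\xi,f)\eqdef(\cast_{X,X'}(\xi),\ \lambda\xi'.\,\cast_{Y\xi,Y'\xi'}(f\xi))$.
\item $\cast_{\sw(X,Y),\sw(X',Y')}$ is the map $\varphi$ defined by recursion on trees by
\begin{gather*}
\varphi(\leaf)\eqdef\leaf,\qquad\varphi(\fork(n,g))\eqdef\fork(n,\varphi\circ g),\\
\varphi(\node(\xi,f))\eqdef\node(\xi',\ \varphi\circ f\circ\cast_{Y'\xi',Y\xi}),\quad\text{where }\xi'=\cast_{X,X'}(\xi).
\end{gather*}
\item Otherwise $\cast_{X,X'}(\xi)\eqdef\bot_{X'}$.
\end{enumerate}
\end{definition}

In each recursive call, one or both shapes are replaced by immediate subshapes, and the direction may be reversed. Thus the pair $(\cast_{X,X'},\cast_{X',X})$ is defined in $\MLi$ by structural recursion on $X$ with an inner recursion on $X'$.

Translated terms will have the type
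\[
\D\eqdef\Sigma X{:}\Sh_k.\,\El\,X.
\]
For $d=(X,\xi)$ we write $d\dn X'\eqdef\cast_{X,X'}(\xi)$, an element of $\El\,X'$, and $d|X'\eqdef(X',d\dn X')$, an element of $\D$. We put $\bot\eqdef(\snat,\eta0)$. For $g:\N\to\D$ and $F:\El\,X\to\D$ we define
\[
\begin{aligned}
\K(g,n)&\eqdef(\sbr(n,\pr_1\circ g),\ \pr_2\circ g)\\
\lam(X,F)&\eqdef(\spi(X,\pr_1\circ F),\ \pr_2\circ F)\\
\pair((X,\xi),(X',\xi'))&\eqdef(\ssg(X,\lambda\_.X'),\ (\xi,\lambda\_.\xi')).
\end{aligned}
\]
Every element with a $\sbr$-shape has the form $\K(g,n)$, and every element with a $\spi$-shape has the form $\lam(X,F)$. Application and projections on $\D$ are defined by recursion on the shape:
\[
\begin{aligned}
\lam(X,F)\cdot e&\eqdef F(e\dn X) &\qquad \K(g,n)\cdot e&\eqdef\K(\lambda m.\,gm\cdot e,\,n)\\
\fst(\ssg(X,Y),(\xi,f))&\eqdef(X,\xi) & \fst\,\K(g,n)&\eqdef\K(\fst\circ g,n)\\
\snd(\ssg(X,Y),(\xi,f))&\eqdef(Y\xi,f\xi) & \snd\,\K(g,n)&\eqdef\K(\snd\circ g,n).
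\end{aligned}
\]
In all remaining cases their value is $\bot$.

\begin{lemma}
\label{lm:eq}
The following equations hold.
\begin{enumerate}
\item $\K(g,n)\dn X=\ke_X(\lambda m.\,(gm)\dn X,\,n)$.
\item $d\dn\sbr(n,Z)=\lambda m.\,d\dn Zm$. Hence $d|\sbr(n,Z)=\K(\lambda m.\,d|Zm,\,n)$.
\item $d\dn\spi(X,Y)=\lambda\xi.\,(d\cdot(X,\xi))\dn Y\xi$.
\item $d\dn\ssg(X,Y)=((\fst\,d)\dn X,\ \lambda\xi.\,(\snd\,d)\dn Y\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is the first clause of Definition~\ref{def:cast}. We prove the others by induction on the shape of $d$. Let $d=\K(g,n')$. By item 1, the componentwise definition of $\ke$ and the induction hypothesis,
\[
(d\dn\spi(X,Y))\,\xi=\ke_{Y\xi}\bigl(\lambda m.\,(gm\cdot(X,\xi))\dn Y\xi,\ n'\bigr)=(d\cdot(X,\xi))\dn Y\xi.
\]
The same calculation in each component gives items 2 and 4. If $d$ does not have a $\sbr$-shape, item 2 is clause 2 of Definition~\ref{def:cast}. Items 3 and 4 are clauses 4 and 5 when the constructors match. When they do not, both sides are the default element, because $\bot\dn X=\bot_X$ by induction on $X$.
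\end{proof}

\subsection{The translation}

\begin{definition}[$\J$-translation]
\label{def:trans}
By recursion on a derivation of $\Gamma\vdash t:A$ in $\ML$, we define a term $t^\D:\D$ of $\MLi$ whose variables are those of $\Gamma$, now all of type $\D$. For a rule with premises $A:\U_i$ and $x:A\vdash B:\U_i$ we abbreviate
\[
X\eqdef A^\D\dn\su_i,\qquad Y\eqdef\lambda\xi{:}\El\,X.\ B^\D[(X,\xi)/x]\dn\su_i,\qquad T\eqdef\sw(X,Y).
\]
The conversion rule leaves the translation unchanged, and the cumulativity rule yields $(\su_{i+1},X)$. With $q$ standing for $\spi,\ssg,\sw$ when $Q$ is $\Pi,\Sigma,\W$, the other clauses are
\[
\begin{aligned}
\N^\D&\eqdef(\su_0,\snat) &\qquad (Qx{:}A.B)^\D&\eqdef(\su_i,q(X,Y))\\
\U_i^\D&\eqdef(\su_{i+1},\su_i) & \Eq(A,t,u)^\D&\eqdef(\su_i,\snat)\\
x^\D&\eqdef x & \refl^\D&\eqdef\bot\\
(tu)^\D&\eqdef t^\D\cdot u^\D & (\lambda x{:}A.t)^\D&\eqdef\lam(X,\lambda\xi.\,t^\D[(X,\xi)/x])\\
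\langle t,u\rangle^\D&\eqdef\pair(t^\D,u^\D) & (\pr_1t)^\D&\eqdef\fst\,t^\D,\qquad(\pr_2t)^\D\eqdef\snd\,t^\D\\
0^\D&\eqdef(\snat,\eta0) & (\suc\,t)^\D&\eqdef(\snat,\kappa(\eta\circ\suc,\,t^\D\dn\snat))
\end{aligned}
\]
and
\[
\begin{aligned}
\wsup(t,u)^\D&\eqdef\bigl(T,\ \node(\xi,\lambda\zeta.\,(u^\D\cdot(Y\xi,\zeta))\dn T)\bigr),\quad\text{where }\xi=t^\D\dn X\\
\rec(P,z,s,t)^\D&\eqdef\K(r,\,t^\D\dn\snat)\,\big|\,\bigl((P^\D\cdot t^\D)\dn\su_j\bigr)\\
\wrec(P,s,t)^\D&\eqdef r'(t^\D\dn T).
\end{aligned}
\]
The functions $r:\N\to\D$ and $r':\El\,T\to\D$ are defined by
\begin{gather*}
r(0)\eqdef z^\D,\qquad r(m+1)\eqdef s^\D\cdot(\snat,\eta m)\cdot r(m),\\
r'(\leaf)\eqdef\bot,\qquad r'(\fork(n,g))\eqdef\K(r'\circ g,n),\\
r'(\node(\xi,f))\eqdef s^\D\cdot(X,\xi)\cdot\lam(Y\xi,\lambda\zeta.(T,f\zeta))\cdot\lam(Y\xi,r'\circ f).
\end{gather*}
A finite type $\rho$ has a shape $\hat\rho$, given by $\hat\N\eqdef\snat$ and $\widehat{\sigma\to\tau}\eqdef\spi(\hat\sigma,\lambda\_.\hat\tau)$, with $\El\,\hat\rho=\rho^\J$. The \emph{$\J$-translation} of a closed term $t:\rho$ is $t^\J\eqdef t^\D\dn\hat\rho:\rho^\J$.
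\end{definition}

The translation never inspects a derivation of a judgmental equality. This is why equality reflection does not enter the target theory.

\begin{proposition}
For a closed term $t$ of $\T$, the term $t^\J$ has the same denotation as Xu's translation of $t$.
\end{proposition}
\begin{proof}
Induction on $\rho$ gives $\cast_{\hat\rho,\hat\rho}=\mathrm{id}$, $\ke_{\hat\rho}=\ke_\rho$ and $\rho^\D=(\su_0,\hat\rho)$. We read the constants of $\T$ as $\eta$-expanded terms of $\ML$. By induction on $t:\rho$, substituting $(\hat\sigma,x^\J)$ for each variable $x:\sigma$ turns $t^\D$ into the pair of $\hat\rho$ and Xu's translation. Only the recursor needs comment. Its motive is a constant $\sigma$, so the final cast is to $\hat\sigma$. We have $r(m)=(\hat\sigma,\rec(z^\J,s^\J\circ\eta,m))$, and Lemma~\ref{lm:eq}(1) gives Xu's clause.
\end{proof}

\begin{theorem}[Fundamental Theorem of Logical Relation]
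\label{thm:main}
Let $\J$ be a nucleus and let ${\R\N}\subseteq\N\times\JN$ satisfy \eqref{eq:LR}. Then $t\R\rho t^\J$ for every closed term $t$ of $\ML$ of finite type $\rho$.
\end{theorem}

The proof, which also covers open terms of arbitrary type, has two steps. Section~\ref{sec:real} shows that casts do no harm on the branch that is actually taken. This proves the theorem under a stronger hypothesis, which the identity nucleus satisfies. Section~\ref{sec:param} then compares the $\I$-translation with the $\J$-translation on all branches.

\subsection{Realizers}
\label{sec:real}

In this subsection we fix a relation ${\Sr\N}\subseteq\N\times\JN$ such that, for all $l,m,n,g$,
\begin{equation}
\label{eq:pt}\tag{$\ddagger$}
m\Sr\N\eta m\qquad\text{and}\qquad m\Sr\N n\ \wedge\ l\Sr\N gm\ \to\ l\Sr\N\kappa(g,n).
\end{equation}
Unlike \eqref{eq:LR}, this condition assumes nothing about the values of $g$ away from $m$.

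\begin{definition}
We define relations ${\Sr c}\subseteq|c|\times\D$ for $c\in C_i$ and $i\le k$, by recursion on $i$ and then on $c$. Once $\Sr c$ is defined, we say that a shape $X$ \emph{fits} $c$ if $x\Sr cd$ always implies $x\Sr cd|X$.
\[
\begin{aligned}
m\Sr{\dot\N}d&\iff m\Sr\N d\dn\snat\\
c\Sr{\dot\U_j}d&\iff d\dn\su_j\text{ fits }c\\
f\Sr{\dot\Pi(a,b)}d&\iff fx\Sr{bx}d\cdot e\text{ whenever }x\Sr ae\\
(x,y)\Sr{\dot\Sigma(a,b)}d&\iff x\Sr a\fst\,d\text{ and }y\Sr{bx}\snd\,d.
\end{aligned}
\]
The relation $\Sr{\flt(M)}$ is all of $M\times\D$. For $c=\dot\W(a,b)$, the relation $\Sr c$ is the least one closed under the following rules, in which $T=\sw(X,Y)$ is any $\sw$-shape.
\begin{itemize}
\item[(W1)] If $m\Sr\N n$ and $v\Sr cgm$, then $v\Sr c\K(g,n)$.
\item[(W2)] If $m\Sr\N n$ and $v\Sr c(T,gm)$, then $v\Sr c(T,\fork(n,g))$.
\item[(W3)] If $x\Sr a(X,\xi)$, and $hy\Sr c(T,f(e\dn Y\xi))$ whenever $y\Sr{bx}e$, then $\wsup(x,h)\Sr c(T,\node(\xi,f))$.
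\end{itemize}
We say that $(X,Y)$ \emph{fits} $(a,b)$ if $X$ fits $a$, and $Y\xi$ fits $bx$ whenever $x\Sr a(X,\xi)$.
\end{definition}

\begin{lemma}
\label{lm:K}
For every code $c\in C_k$, if $m\Sr\N n$ and $x\Sr cgm$, then $x\Sr c\K(g,n)$.
\end{lemma}
\begin{proof}
We use induction on the level and then on $c$. For $\dot\N$, combine Lemma~\ref{lm:eq}(1) with \eqref{eq:pt}. Flat codes need no argument, and for $\dot\W$ the claim is (W1). For $\dot\Pi$ and $\dot\Sigma$ it follows from the induction hypothesis, since application and projections commute with $\K$.

Let $c=\dot\U_j$, so that $x\in C_j$ is itself a code. By Lemma~\ref{lm:eq}(1), we have $\K(g,n)\dn\su_j=\sbr(n,Z)$ with $Zl=(gl)\dn\su_j$. By assumption $Zm$ fits $x$. If $y\Sr xe$, then $y\Sr xe|Zm$. The induction hypothesis at level $j$ and Lemma~\ref{lm:eq}(2) give
\[
y\Sr x\K(\lambda l.\,e|Zl,\,n)=e|\sbr(n,Z).
\]
So $\sbr(n,Z)$ fits $x$.
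\end{proof}

\begin{lemma}
\label{lm:fit}
The shape $\snat$ fits $\dot\N$, the shape $\su_j$ fits $\dot\U_j$, and every shape fits $\flt(M)$. If $(X,Y)$ fits $(a,b)$, then $q(X,Y)$ fits $\dot Q(a,b)$.
\end{lemma}
\begin{proof}
The first sentence follows from clause 3 of Definition~\ref{def:cast} and the definition of $\Sr{\flt(M)}$. For the second we consider the three type formers.
\begin{itemize}
\item $Q=\Pi$. Let $f$ be related to $d$, let $x\Sr ae$ and put $\xi=e\dn X$. Then $x\Sr a(X,\xi)$. Hence $fx\Sr{bx}d\cdot(X,\xi)$, and $Y\xi$ fits $bx$. By Lemma~\ref{lm:eq}(3),
\[
fx\Sr{bx}(d\cdot(X,\xi))|Y\xi=(d|\spi(X,Y))\cdot e.
\]
\item $Q=\Sigma$. Let $(x,y)$ be related to $d$ and put $\xi=(\fst\,d)\dn X$. Then $x\Sr a(X,\xi)$, and therefore $y\Sr{bx}(\snd\,d)|Y\xi$. By Lemma~\ref{lm:eq}(4), these are the two projections of $d|\ssg(X,Y)$.
\item $Q=\W$. Put $c=\dot\W(a,b)$ and $T=\sw(X,Y)$. We show $v\Sr cd|T$ by induction on the derivation of $v\Sr cd$. In case (W1) we have $d\dn T=\fork(n,\lambda l.\,(gl)\dn T)$. In case (W2), where $d=(T_0,\fork(n,g))$, we have $d\dn T=\fork(n,\lambda l.\,(T_0,gl)\dn T)$. In both cases the induction hypothesis and (W2) apply.

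In case (W3), let $v=\wsup(x,h)$ and $d=(T_0,\node(\xi_0,f_0))$ with $T_0=\sw(X_0,Y_0)$. Then $d\dn T=\node(\xi,f)$, where
\[
\xi=(X_0,\xi_0)\dn X,\qquad f\zeta=\bigl(T_0,\ f_0((Y\xi,\zeta)\dn Y_0\xi_0)\bigr)\dn T.
\]
As $X$ fits $a$, we have $x\Sr a(X,\xi)$, so $Y\xi$ fits $bx$. Let $y\Sr{bx}e$. Then $y\Sr{bx}e|Y\xi$. The induction hypothesis for the premise at $y$ and $e|Y\xi$ says that $hy\Sr c(T,f(e\dn Y\xi))$. Now (W3) applies.\qedhere
\end{itemize}
\end{proof}

Let $\gamma$ be an assignment for $\Gamma$, and let $\delta$ assign elements of $\D$ to the same variables. We write $\gamma\Sr\Gamma\delta$ if $\gamma(x)\Sr{\itp A_\gamma}\delta(x)$ for every $x:A$ in $\Gamma$.

\begin{proposition}
\label{prop:real}
If $\Gamma\vdash t:A$ and $\gamma\Sr\Gamma\delta$, then $\itp t_\gamma\Sr{\itp A_\gamma}t^\D\delta$.
\end{proposition}
\begin{proof}
We use induction on the derivation and suppress $\gamma$ and $\delta$. Suppose that the last rule has premises $A:\U_i$ and $x:A\vdash B:\U_i$, denoting the code $a$ and the family $b$. The induction hypothesis for $A$ says that $X$ fits $a$. If $x\Sr a(X,\xi)$, the induction hypothesis for $B$, at the extended assignments, says that $Y\xi$ fits $bx$. So $(X,Y)$ fits $(a,b)$, and $T$ fits $c=\dot\W(a,b)$ by Lemma~\ref{lm:fit}.
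\begin{itemize}
\item Type formation and cumulativity follow from this observation and Lemma~\ref{lm:fit}.
\item In the conversion rule, the two types denote the same code.
\item Variables, $\refl$, application, pairs and projections follow from the definition of $\Sr{}$. Zero and successor follow from \eqref{eq:pt}.
\item Abstraction. If $x\Sr ae$, then $x\Sr ae|X$. Moreover $(\lambda x{:}A.t)^\D\cdot e$ is $t^\D$ evaluated at $e|X$. So the induction hypothesis for $t$ applies.
\item $\rec(P,z,s,t)$. Let $F$ be the function defined by this recursion in the model. Since $m\Sr{\dot\N}(\snat,\eta m)$, induction on $m$ gives $Fm\Sr{\itp Pm}r(m)$. For $m=\itp t$ we have $m\Sr\N t^\D\dn\snat$, so $Fm\Sr{\itp Pm}\K(r,t^\D\dn\snat)$ by Lemma~\ref{lm:K}. The final cast preserves this, because $(P^\D\cdot t^\D)\dn\su_j$ fits $\itp Pm$ by the induction hypotheses for $P$ and $t$.
\item $\wsup(t,u)$. Put $x=\itp t$, $h=\itp u$ and $\xi=t^\D\dn X$, so that $x\Sr a(X,\xi)$. If $y\Sr{bx}e$, then $y\Sr{bx}e|Y\xi$, and hence $hy\Sr c(u^\D\cdot(e|Y\xi))|T$. These are the premises of (W3).
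\item $\wrec(P,s,t)$. Let $F$ be the function defined by this recursion in the model. We show that $v\Sr c(T,\theta)$ implies $Fv\Sr{\itp Pv}r'(\theta)$, by induction on the derivation of the former. Rule (W1) cannot occur, and (W2) is handled by Lemma~\ref{lm:K}. In case (W3), the premises say that $x$ is related to $(X,\xi)$ and $h$ to $\lam(Y\xi,\lambda\zeta.(T,f\zeta))$. The inner induction hypothesis says that $F\circ h$ is related to $\lam(Y\xi,r'\circ f)$. As $\itp s$ is related to $s^\D$, the value $F(\wsup(x,h))=\itp s(x,h,F\circ h)$ is related to $r'(\node(\xi,f))$. Finally $\itp t\Sr ct^\D|T$, so we may take $\theta=t^\D\dn T$.\qedhere
\end{itemize}
\end{proof}

For a finite type $\rho$, we write $\dot\rho$ for its code and $\Sr\rho$ for the extension of $\Sr\N$ described in Section~\ref{sec:T}.

\begin{lemma}
\label{lm:fin}
If $x\Sr{\dot\rho}d$, then $x\Sr\rho d\dn\hat\rho$. If $x\Sr\rho\xi$, then $x\Sr{\dot\rho}(\hat\rho,\xi)$.
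\end{lemma}
\begin{proof}
We prove both claims by induction on $\rho$. The base case is the definition. Let $\rho=\sigma\to\tau$. If $f\Sr{\dot\rho}d$ and $x\Sr\sigma\xi$, the induction hypotheses give $fx\Sr\tau(d\cdot(\hat\sigma,\xi))\dn\hat\tau$. The right side is $(d\dn\hat\rho)\xi$ by Lemma~\ref{lm:eq}(3). If $f\Sr\rho g$ and $x\Sr{\dot\sigma}e$, they give $fx\Sr{\dot\tau}(\hat\tau,g(e\dn\hat\sigma))$, and the right side is $(\hat\rho,g)\cdot e$.
\end{proof}

\subsection{Proof of the fundamental theorem}
\label{sec:param}

Condition \eqref{eq:pt} fails for some useful nuclei, such as the one for uniform continuity in~\cite{xu20}, where every value of $g$ must carry a correct modulus. To apply \eqref{eq:LR} instead, each branch of the translation must be related to something, including the branches that do not correspond to any well-typed source computation. The $\I$-translation supplies these counterparts.

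Let $\R\N$ satisfy \eqref{eq:LR}. We define a relation $X\sim X'$ between shapes for $\I$ and shapes for $\J$. Simultaneously, for each related pair we define a relation $\sim$ between $\El\,X$ and $\El\,X'$. The recursion is on the level and then on $X$. Sequences indexed by $\N$ are called related if they are related at each index.
\begin{itemize}
\item $\snat\sim\snat$, with elements related by $\R\N$.
\item $\su_j\sim\su_j$, with elements related by $\sim$ on shapes of level $j$.
\item $\sbr(m,Z)\sim\sbr(n,Z')$ if $m\R\N n$ and $Z\sim Z'$. Elements are related as sequences.
\item $q(X,Y)\sim q(X',Y')$ if $X\sim X'$, and $Y\xi\sim Y'\xi'$ whenever $\xi\sim\xi'$. For $\spi$ and $\ssg$, functions are related if they send related arguments to related values, and pairs are related componentwise. For $\sw$, the relation on trees is generated by three rules: $\leaf\sim\leaf$; $\node(\xi,f)\sim\node(\xi',f')$ if $\xi\sim\xi'$ and $f\zeta\sim f'\zeta'$ whenever $\zeta\sim\zeta'$; and $\fork(m,g)\sim\fork(n,g')$ if $m\R\N n$ and $g\sim g'$.
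\end{itemize}
No other shapes are related. Writing $\D_\I$ and $\D_\J$ for the two instances of $\D$, we put $(X,\xi)\sim(X',\xi')$ if $X\sim X'$ and $\xi\sim\xi'$.

\begin{lemma}
\label{lm:param}
If $\Gamma\vdash t:A$ and $\delta(x)\sim\delta'(x)$ for all $x$ in $\Gamma$, then $t^{\D_\I}\delta\sim t^{\D_\J}\delta'$.
\end{lemma}
\begin{proof}
We first check that the operations of Section~\ref{sec:shapes} send related arguments to related results.
\begin{itemize}
\item For the constructors of shapes and trees, the inclusions between levels, and $\K$, $\lam$ and $\pair$, this is the definition of $\sim$.
\item For $\bot_X$ and $\ke_X$ we use induction on the shape. At $\snat$ we need $0\R\N\eta0$, and also $gm\R\N\kappa(g',n)$ whenever $g\sim g'$ and $m\R\N n$. These are given by the two halves of \eqref{eq:LR}. At $\su_j$ and $\sw$ the operations are constructors, and at the other shapes they act componentwise.
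\item For casts we use induction along their recursion. Related shapes have the same outer constructor, so the same clause of Definition~\ref{def:cast} applies on both sides. Clauses 1 and 7 use the previous item, and clauses 2 and 3 are immediate. In clause 4, related arguments $\xi'$ are cast to related elements $\xi$. Hence the shapes $Y\xi$ and $Y'\xi'$ and the value $f\xi$ are each related to their counterparts, and the induction hypothesis applies again. Clauses 5 and 6 follow in the same way, the latter by an inner induction on the relation between trees.
\item For application, $\fst$ and $\snd$ we use induction on the shape. Again the same clause applies on both sides, and it involves only operations already treated.
\end{itemize}
The lemma now follows by induction on the derivation. Apart from these operations, Definition~\ref{def:trans} uses only $\eta$, $\kappa(\eta\circ\suc)$, $r$ and $r'$. The first two preserve the relation by \eqref{eq:LR}. The two instances of $r$ are related by induction on $m$, and those of $r'$ by induction on the relation between trees.
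\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equality satisfies \eqref{eq:pt} for the nucleus $\I$. Let $\Sr c$ be the resulting relations, and define ${\R c}\subseteq|c|\times\D_\J$ by
\[
x\R cd'\iff x\Sr cd\text{ and }d\sim d'\text{ for some }d\in\D_\I.
\]
Proposition~\ref{prop:real} and Lemma~\ref{lm:param} give the general form of the theorem:
\begin{quote}
if $\Gamma\vdash t:A$ and $\gamma\R\Gamma\delta'$, then $\itp t_\gamma\R{\itp A_\gamma}t^{\D_\J}\delta'$.
\end{quote}
It remains to see that $x\R{\dot\rho}d'$ implies $x\R\rho d'\dn\hat\rho$. Let $x\Sr{\dot\rho}d\sim d'$. The extension $\Sr\rho$ of equality is equality, so $x=d\dn\hat\rho$ by Lemma~\ref{lm:fin}. By induction on $\rho$ we have $\hat\rho\sim\hat\rho$, with elements related exactly by $\R\rho$. Since casts preserve $\sim$, we obtain $x=d\dn\hat\rho\R\rho d'\dn\hat\rho$.
\end{proof}

\begin{remark}
\label{rm:ax}
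Call a code $c$ \emph{trivial} if $\Sr c$ is all of $|c|\times\D$. Flat codes are trivial, and $\dot\Pi(a,b)$ is trivial if every $bx$ is. A constant whose closed type is true and denotes a trivial code can be added to $\ML$ with translation $\bot$. Proposition~\ref{prop:real}, Lemma~\ref{lm:param} and Theorem~\ref{thm:main} then remain valid. In particular, we may postulate any true closed type of the form $\Pi x_1{:}A_1\cdots\Pi x_p{:}A_p.\,\Eq(B,t,u)$, which includes all true negations. We call these \emph{negative axioms}. They do not occur in the translated terms.
\end{remark}

\section{Applications of the translation}

Since the hypotheses are unchanged, the nuclei constructed for $\T$ can be used for $\ML$ without further verification.

\subsection{Majorizability}
\label{sec:maj}

Howard's relation $\lhd_\rho$~\cite{howard} is the extension of $\le$ to finite types. Following~\cite{xu20}, take $\JN=\N$, $\eta m=m$ and $\kappa(g,n)=\max\{gm\mid m\le n\}$. Then $\le$ satisfies both \eqref{eq:LR} and \eqref{eq:pt}, and Theorem~\ref{thm:main} gives the following.

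\begin{corollary}
Every closed term $t$ of $\ML$ of finite type $\rho$ satisfies $t\lhd_\rho t^\J$. In particular, it has a majorant definable in $\MLi$.
\end{corollary}

We can also extract bounds from certain non-constructive proofs, as Kohlenbach~\cite{kohlenbach} does for finite-type arithmetic with comprehension for negated formulas. Let $\ML^+$ be $\ML$ with all negative axioms and with constants $\chi_i:\U_i\to\N$. We interpret $\chi_ic$ as $0$ if $|c|$ is empty and as $1$ otherwise. Both directions of $\neg A\leftrightarrow\Eq(\N,\chi_iA,0)$, quantified over $A:\U_i$, are negative axioms. So $\ML^+$ proves $\neg A+\neg\neg A$ for all types $A$.

\begin{corollary}
From a closed term $t:\Pi x{:}\rho.\,\Sigma m{:}\N.\,A$ of $\ML^+$, where $\rho$ is a finite type and $A$ is arbitrary, one can construct a closed term $\Phi:\rho\to\N$ of $\MLi$ with the following property. Whenever $x\lhd_\rho y$, the type $A(x,m)$ is true for some $m\le\Phi y$.
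\end{corollary}
\begin{proof}
Put $\chi_i^\D\eqdef\lam(\snat,\lambda\_.(\snat,1))$ and take $\le$ for $\Sr\N$. Since $\chi_ic\le1$ for all $c$, the constant $\chi_i$ is related to its translation. With Remark~\ref{rm:ax}, this extends Proposition~\ref{prop:real} to $\ML^+$. By Lemma~\ref{lm:fin}, the term $\Phi\eqdef(\lambda x{:}\rho.\,\pr_1(tx))^\J$ majorizes $\lambda x{:}\rho.\,\pr_1(tx)$.
\end{proof}

\subsection{Continuity and bar recursion}

For the notions in the next statement we refer to \cite[Sections 3.3 and 3.4]{xu20}.

\begin{corollary}
For every closed term $f:(\N\to\N)\to\N$ of $\ML$, there are closed terms of $\MLi$ denoting
\begin{enumerate}
\item a modulus of continuity of $f$;
\item a modulus of uniform continuity of $f$ on the sets $\{\alpha\mid\forall m\,(\alpha m\le\beta m)\}$, as a function of $\beta$;
\item for any given finite result type, a monotone decidable predicate securing $f$ and a functional of general bar recursion for that predicate.
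\end{enumerate}
\end{corollary}
\begin{proof}
For each item, \cite{xu20} provides a nucleus, a family of relations $\mathrm R^\alpha$ satisfying \eqref{eq:LR}, and a term $\Omega$ with $\alpha\mathrel{\mathrm R^\alpha}\Omega$ for all $\alpha$. The witnesses are components of $f^\J\Omega$. Their verification there uses only that $f\mathrel{\mathrm R^\alpha}f^\J$ for all $\alpha$. This holds by Theorem~\ref{thm:main}, as $f^\J$ does not depend on the relation.
\end{proof}

\section{Generalization and limits of the fundamental theorem}

We finish by considering impredicative propositions. The theorem tolerates classical propositions without unique choice. In an existential form it also tolerates unique choice with intuitionistic logic. It fails when classical logic and unique choice are combined.

\subsection{Quotients and classical propositions}
\label{sec:ext}

Theorem~\ref{thm:main} extends to quotient types. We add a code $a/E$, decoding to $|a|/E$, for each equivalence relation $E$ on $|a|$. A class is related to $d$ if one of its members is. Then Lemma~\ref{lm:K} passes from $a$ to $a/E$, and every shape that fits $a$ fits $a/E$. We translate a quotient of $A:\U_i$ by $A^\D$, the class of $t$ by $t^\D$, and the elimination of a class $u$ along a dependent function $f$ by $f^\D\cdot u^\D$. For the last of these, choose a member $x$ of $\itp u$ related to $u^\D$. The elimination has value $\itp fx$, which is related to $f^\D\cdot u^\D$. Thus Proposition~\ref{prop:real} still holds, and Lemma~\ref{lm:param} involves no new operations.

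Next we add constants $\mathsf{Prop}:\U_0$, $\mathsf{Prf}:\mathsf{Prop}\to\U_0$ and $\|{-}\|:\U_i\to\mathsf{Prop}$. We interpret $\mathsf{Prop}$ by $\flt(\{0,1\})$, and $\mathsf{Prf}\,p$ by $\flt(\{*\})$ or $\flt(\emptyset)$ according as $p$ is $1$ or $0$. We let $\|c\|$ be $1$ exactly when $|c|$ is inhabited. Since every shape fits a flat code, the translations
\[
\mathsf{Prop}^\D\eqdef(\su_0,\snat),\qquad\mathsf{Prf}^\D\eqdef\lam(\snat,\lambda\_.(\su_0,\snat))
\]
satisfy Proposition~\ref{prop:real}, and they clearly satisfy Lemma~\ref{lm:param}. Remark~\ref{rm:ax} covers the constant $\|{-}\|$, proof irrelevance, propositional extensionality, and the universal closures of
\[
A\to\mathsf{Prf}\|A\|,\qquad\mathsf{Prf}\|A\|\to\neg\neg A,\qquad\neg\neg\mathsf{Prf}\,p\to\mathsf{Prf}\,p.
\]
So Theorem~\ref{thm:main} holds with a classical type of propositions that is closed under quantification over all types. The translation still lands in $\MLi$.

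\subsection{Higher-order arithmetic}

Let $\HH$ be intuitionistic higher-order arithmetic, that is, the internal logic of toposes with a natural numbers object, together with countable choice at all types. A \emph{definable} element is one specified by a formula for which $\HH$ proves unique existence. Here we do not obtain a compositional translation. We do obtain the conclusion of the fundamental theorem, with one witness for all relations, provably in $\HH$. The proof uses sheaves for disjoint covers, in the tradition of~\cite{vdhm}, as logical predicates in the manner of~\cite{fs}.

\begin{theorem}
\label{thm:hol}
Let $\J$ be a nucleus and $t$ a functional of finite type $\rho$, both definable in $\HH$. Then $\HH$ proves that there is $\xi:\rho^\J$ such that $t\R\rho\xi$ for every relation $\R\N$ satisfying \eqref{eq:LR}.
\end{theorem}
\begin{proof}
We work over the syntactic topos $\mathcal E$ of $\HH$ and use its internal logic. For sheaves on internal sites we refer to~\cite{elephant}. In this proof, finite types include products, translated and related componentwise.

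Call $x:\sigma$ \emph{tracked} if there is $\xi:\sigma^\J$ with $x\R\sigma\xi$ for all $\R\N$ satisfying \eqref{eq:LR}. Tracked elements are closed under application. They include the closed terms of $\T$, because Xu's proof is constructive and uniform in the relation. Moreover, every sequence $(x_m)$ of tracked elements is tracked. Indeed, choose witnesses $\xi_m$. Then $\ke_\sigma(\lambda m.\xi_m)$ is a witness for the sequence, by \eqref{eq:LR} and induction on $\sigma$.

\emph{The site.} Let $\tau$ be the type of sequences in the product of all subtypes of $\rho$, including $\N$ and $\rho$. For each subtype $\sigma$, the type $\tau\times\sigma$ is a $\T$-definable retract of $\tau$. The objects of the site are the subsets $A\subseteq\tau$. Its morphisms are the functions that are restrictions of tracked maps $\tau\to\tau$. Let $P_\sigma(A)$ be the set of restrictions to $A$ of tracked maps $\tau\to\sigma$. For $f\in P_\N(A)$ write $A_m=f^{-1}(m)$. A sieve on $A$ \emph{covers} if there is $f\in P_\N(A)$ such that, for each $m$, either $A_m$ is empty or its inclusion into $A$ belongs to the sieve.

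We have the following gluing property. If $f\in P_\N(A)$ and $h:A\to\sigma$ restricts to an element of $P_\sigma(A_m)$ for each $m$, then $h\in P_\sigma(A)$. To see this, choose tracked extensions $\bar f$ of $f$ and $h_m$ of the restrictions. Then $\lambda s.\,h_{\bar fs}\,s$ is tracked and extends $h$.

The covers form a Grothendieck topology. Maximal sieves cover, and the pullback of a cover along $u$ is witnessed by $f\circ u$. For transitivity, choose a witness $f_m$ on each $A_m$. By the gluing property, $s\mapsto\langle fs,f_{fs}\,s\rangle$ is a witness on $A$, where $\langle-,-\rangle$ is a primitive recursive bijection $\N^2\to\N$. Let $\mathcal F$ be the topos of sheaves.

\emph{Some sheaves.} For $M$ in $\mathcal E$, put $(\nabla M)(A)=M^A$. This is a sheaf. Indeed, given a cover witnessed by $f$, each $s\in A$ lies in $A_{fs}$, which is inhabited and hence in the sieve. A matching family therefore determines a unique function on $A$. This function agrees with the family along any $u$ in the sieve, as one sees on the fibres of $f\circ u$. By the gluing property, $P_\sigma$ is a subsheaf of $\nabla\sigma$.

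Elements of $P_\N$ are locally constant. Distinct constants agree only on $\emptyset$, which is covered by the empty sieve. Hence $P_\N$ is the sheafification of the constant presheaf $\N$, and so it is the natural numbers object of $\mathcal F$. In particular, $F^{P_\N}(A)\cong F(A)^\N$ for every sheaf $F$.

For every sheaf $F$, the set $F(\emptyset)$ is a singleton. Since the $A_m$ are disjoint, $F(A)\cong\prod_mF(A_m)$. Local preimages can therefore be chosen and glued, so an epimorphism of sheaves is surjective at every $A$. By countable choice again, $(-)^{P_\N}$ preserves epimorphisms.

\emph{Artin gluing.} The functor $\nabla:\mathcal E\to\mathcal F$ preserves finite limits. Hence the triples $(F,M,F\to\nabla M)$ form a topos $\mathcal G$, and the projection $\mathcal G\to\mathcal E$ is logical~\cite{wraith}. Finite limits, epimorphisms and the natural numbers object $(P_\N,\N)$ are computed componentwise. Exponentials are given by
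\[
(F,M)^{(G,L)}=\bigl(F^G\times_{(\nabla M)^G}\nabla(M^L),\ M^L\bigr).
\]
The map $\nabla(M^\N)\to(\nabla M)^{P_\N}$ is an isomorphism, as it merely exchanges two arguments. So exponentiation by the natural numbers object is componentwise too, and it preserves epimorphisms. Thus $\mathcal G$ satisfies countable choice and is a model of $\HH$.

We claim that each subtype $\sigma$ of $\rho$ is interpreted in $\mathcal G$ by the inclusion $P_\sigma\subseteq\nabla\sigma$. This holds for $\N$. Suppose that it holds for $\sigma$ and $\sigma'$. By the formula above, $\sigma\to\sigma'$ is interpreted by the subsheaf of those $h:A\to(\sigma\to\sigma')$ such that
\[
\lambda s.\,h(us)(as)\in P_{\sigma'}(B)\quad\text{for all morphisms }u:B\to A\text{ and all }a\in P_\sigma(B).
\]
Every $h\in P_{\sigma\to\sigma'}(A)$ has this property. Conversely, let $e:\tau\times\sigma\to\tau$ be the $\T$-definable embedding. Take $B=e(A\times\sigma)$, and let $u$ and $a$ be the two components of the retraction. We obtain a tracked $h':\tau\to\sigma'$ with $h'(e(s,x))=h\,s\,x$ for $s\in A$. Then $\lambda sx.\,h'(e(s,x))$ is a tracked extension of $h$, which proves the claim.

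The definition of $t$ determines a global element of $(P_\rho,\rho)$ in $\mathcal G$. Its projection to $\mathcal E$ is $t$, since the projection is logical and preserves the natural numbers object. Hence $\HH$ proves that the constant function with value $t$ belongs to $P_\rho(\tau)$. Applying it to a closed $\T$-term of type $\tau$, we conclude that $t$ is tracked.
\end{proof}

\subsection{Markov's principle}

Markov's principle is the type
\[
\Pi\beta{:}\N\to\N.\ \neg\neg\bigl(\Sigma m{:}\N.\,\Eq(\N,\beta m,0)\bigr)\to\Sigma m{:}\N.\,\Eq(\N,\beta m,0).
\]
It is true and has a computable realizer. Nevertheless it cannot be added to $\ML$. The counterexample is the functional that Howard~\cite{howard} used to show that extensionality has no Dialectica interpretation in $\T$.

\begin{proposition}
\label{prop:mp}
In $\ML$ with a constant for Markov's principle, there is a closed term of finite type that has no majorant, however the constant is interpreted in the model. Hence no translation of this theory satisfies Theorem~\ref{thm:main} for the nucleus of Section~\ref{sec:maj}.
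\end{proposition}
\begin{proof}
Let $F:(\N\to\N)\to\N$ and $\alpha:\N\to\N$, and write $\mathbf 0=\lambda m.0$. Consider the decidable property of $m$ that $F\alpha=F\mathbf 0$ or $\alpha m\ne0$. If no $m$ has it, then $F\alpha\neq F\mathbf 0$, while $\alpha=\mathbf 0$ by extensionality. This is contradictory, so Markov's principle yields a closed term $\Psi$ such that $\Psi(F,\alpha)$ has the property.

Let $F_m\beta=\min(1,\beta m)$ and let $\alpha_m$ be the characteristic function of $\{m\}$. Then $\Psi(F_m,\alpha_m)=m$. All $F_m$ are majorized by $\lambda\beta.1$ and all $\alpha_m$ by $\lambda l.1$. The value of a majorant of $\Psi$ at these two arguments would bound every natural number.
\end{proof}

The same conclusion holds if unique choice is added to the classical propositions of Section~\ref{sec:ext}, since unique choice for the least witness gives Markov's principle.

Two questions remain open here. We have not treated a theory that has both a hierarchy of universes and intuitionistic impredicative propositions with unique choice. Also, our translation of a term uses higher universes than the term itself, and we have not determined whether this can be avoided.

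\end{document}
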